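\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Global Newtonian limit]{Global-in-time Newtonian limit of large Maxwell fluid flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Maxwell fluid flows, Newtonian limit, large data, uniform error estimates, compressible Navier-Stokes equations}

\begin{abstract}
This paper is concerned with Yong's first-order system for compressible Maxwell fluids in three dimensions. For small relaxation times we show that it has a smooth solution on every interval, finite or not, on which the limiting Navier-Stokes equations have one. The error is of the order of the relaxation times, uniformly in time. If the pressure grows like $\rho^\gamma$ with $\gamma>3/2$, the limiting flow is not assumed to be small, to decay, or to stay bounded. For other pressure laws we assume bounds on its density. The regularity is $H^s$ with $s>5/2$, the two relaxation times are independent, and the initial stresses may be as large as their inverses. The main step is to show that a global smooth Navier-Stokes solution cannot blow up in infinite time.
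\end{abstract}

\maketitle

\section{Introduction}

In a Newtonian fluid the viscous stress is determined at each instant by the velocity gradient. It equals $-N_1v-N_2v$, where
$$
N_1v=\nu\Big[\nabla v+(\nabla v)^T-\frac23\nabla\cdot v\,I\Big],\qquad N_2v=\kappa\,\nabla\cdot v\,I,
$$
and $\nu,\kappa>0$ are the shear and bulk viscosities. The density $\rho$ and velocity $v$ then solve the isentropic Navier-Stokes equations
\begin{equation}\label{NS}
\partial_t\rho+\nabla\cdot(\rho v)=0,\qquad
\partial_t(\rho v)+\nabla\cdot(\rho v\otimes v)+\nabla p(\rho)+\cA v=0,
\end{equation}
with $\cA=-\nu\Delta-(\mu-\nu)\nabla\nabla\cdot$ and $\mu=\frac43\nu+\kappa$.

In a Maxwell fluid the stress needs some time to reach this value. Yong \cite{Y} let its two parts relax separately and obtained the system
\begin{equation}\label{M}
\begin{aligned}
\partial_t\rho+\nabla\cdot(\rho v)&=0,\\
\partial_t(\rho v)+\nabla\cdot(\rho v\otimes v)+\nabla p(\rho)+\tfrac1{\eps_1}\nabla\cdot\tau_1+\tfrac1{\eps_2}\nabla\tau_2&=0,\\
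\partial_t\tau_1+\tfrac1{\eps_1}\big[\nabla v+(\nabla v)^T-\tfrac23\nabla\cdot v\,I\big]&=-\frac{\tau_1}{\nu\eps_1^2},\\
\partial_t\tau_2+\tfrac1{\eps_2}\nabla\cdot v&=-\frac{\tau_2}{\kappa\eps_2^2},
\end{aligned}
\end{equation}
where $\tau_1$ is a symmetric traceless tensor and $\tau_2$ is a scalar. For $\eps_1=\eps_2=\eps$ and initial stresses obeying Newton's law, he proved that (\ref{M}) approximates a smooth solution of (\ref{NS}) with error $K(T_*)\eps^2$ on each finite interval $[0,T_*]$. If the Newtonian flow is global, it follows that the lifespan of the Maxwell flow tends to infinity. This leaves open whether the lifespan is infinite, and whether $K(T_*)$ stays bounded. For fixed parameters, large solutions can break down \cite{WH}.

In this paper, we answer both questions affirmatively for flows of any size. If $p$ grows like $\rho^\gamma$ with $\gamma>3/2$, all we need is that the Newtonian flow exists in $H^s$, $s>5/2$, for all times. For an arbitrary increasing pressure we need, in addition, the upper and lower bounds on the density that are also assumed in \cite{Y}. Moreover, $\eps_1$ and $\eps_2$ are unrelated and the $\tau_i$ may initially be of size $1/\eps_i$. Such stresses change the momentum by an amount of order one in an initial layer, and we identify this change. Shear flows show that the rate, the norm of the error and the norm of the initial stresses are sharp.

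Let us indicate where the difficulty lies. The error analysis works on $[0,\infty)$ once the Newtonian flow is bounded in $H^s$ and has square-integrable gradients. The energy identity gives much less, and for $\gamma<3$ even the norm $\|\nabla v\|_{L^2}$ is supercritical for the scaling of (\ref{NS}). So the classical argument, which restarts the flow at a time when this norm is small, does not apply. We look instead for times at which the acceleration is bounded. They are found by minimizing a regularized form of Hoff's functional \cite{Ho} over both the time and the regularization parameter. The outcome, Theorem \ref{thmNS}, is a compressible counterpart of a theorem of Gallagher, Iftimie and Planchon \cite{GIP}.

We close with a review of related work. Hu and Racke \cite{HR} extended the finite-time limit to heat-conducting fluids. Peng \cite{P} treated initial layers on finite intervals and proved global convergence near equilibrium. Global rates near equilibrium for related models are in \cite{PZ,CKX,GH}. The closest result is that of Chen, Wang, Zhang and Zhao \cite{CWZZ}, who obtain a uniform-in-time error bound around a large Newtonian flow in $\mathbb R^d$, with one relaxation time. In three dimensions they take data in $H^{s_1}\cap L^1$ with $s_1>15$, and they assume that the flow is bounded and that it and its derivatives decay at the rates of the heat kernel. We remove these assumptions. We do not consider other dimensions, nor the time decay of the error, which they also study.

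For (\ref{NS}) itself, He, Huang and Wang \cite{HHW} proved uniform bounds for large solutions in $\mathbb R^3$ whose density is bounded in a H\"older space, under a restriction on the viscosities. Solutions with bounded density are studied in \cite{WYZ,WZ}. We know of no earlier result that derives the bound on the density for arbitrary global solutions. Whether it can be derived for $\gamma\le3/2$ is left open.

The paper is organized as follows. Section 2 rewrites (\ref{M}) and isolates the initial stresses. The results are stated in Section 3, and the error estimate is derived in Section 4. Sections 5 and 6 contain the long-time analysis of (\ref{NS}).

\section{Dissipation structure}

Throughout, $\Omega$ is $\mathbb R^3$ or the unit torus, $s>5/2$ is real, and $p$ is smooth on $(0,\infty)$ with $p'>0$. Set $\Lambda=(1-\Delta)^{1/2}$. We write $\|\cdot\|_k$ and $\langle\cdot,\cdot\rangle_k$ for the norm and inner product of $H^k$, omitting the index if $k=0$, and $|\cdot|_q$ for the norm of $L^q$. On the torus $f_\Omega$ is the mean of $f$, and $\Delta^{-1}$ acts on $f-f_\Omega$. In $\mathbb R^3$ we put $f_\Omega=0$. The notation $f\asymp g$ means $cg\le f\le Cg$.

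Let $\eps=\max\{\eps_1,\eps_2\}\le1$, and introduce the relaxation times and physical stresses
$$
\lambda_1=\nu\eps_1^2,\quad\lambda_2=\kappa\eps_2^2,\quad\sigma_1=\tau_1/\eps_1,\quad\sigma_2=\tau_2I/\eps_2 .
$$
With $q(\rho)=p'(\rho)/\rho$, the last three equations of (\ref{M}) become
$$
\partial_tv+v\cdot\nabla v+q(\rho)\nabla\rho+\rho^{-1}\nabla\cdot(\sigma_1+\sigma_2)=0,\qquad
\lambda_i\partial_t\sigma_i+\sigma_i+N_iv=0 .
$$
If $S_1$ is symmetric and traceless and $S_2$ is a multiple of $I$, then
\begin{equation}\label{adj}
S_i:\nabla u=c_i\,S_i:N_iu,\qquad c_1=\frac1{2\nu},\quad c_2=\frac1{3\kappa}.
\end{equation}
This identity underlies the entropy found in \cite{Y}, which makes (\ref{M}) symmetrizable hyperbolic. Hence $H^s$ data give a unique local $H^s$ solution. It continues as long as its $H^s$ norm is bounded and its density stays away from zero \cite{Ma,BCD}.

The initial stresses $\tau_{i0}\in H^s$ act on the fluid only through
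$$
j_1=\nu\eps_1\nabla\cdot\tau_{10},\qquad j_2=\kappa\eps_2\nabla\tau_{20},
$$
that is, through $j_i=\lambda_i\nabla\cdot\sigma_i(0)$. Suppose that $\|(1-\eps_i^2\Delta)^{-1/2}j_i\|_s\le M$. Let $j_i^\flat$ and $j_i^\sharp$ be the parts of $j_i$ with frequencies $|\xi|\le1/\eps_i$ and $|\xi|>1/\eps_i$. The operator $\nabla\cdot N_1$ is elliptic and $j_2^\sharp$ is a gradient. So there are tensors $\sigma_i^\sharp$ of the form $N_iy$ with $\lambda_i\nabla\cdot\sigma_i^\sharp=j_i^\sharp$, and
\begin{equation}\label{split}
\|j_i^\flat\|_s+\eps_i\|\sigma_i^\sharp\|_s\le CM,\qquad
\|j_i^\sharp\|_{s-2}+\eps_i\|\sigma_i^\sharp\|_{s-2}\le CM\eps_i^2 .
\end{equation}
Set
$$
\tilde\sigma_i=\sigma_i-e^{-t/\lambda_i}(\sigma_i(0)-\sigma_i^\sharp),\qquad m_L=\sum_ie^{-t/\lambda_i}j_i^\flat .
$$
Then $\tilde\sigma_i(0)=\sigma_i^\sharp$ and
\begin{equation}\label{M2}
\begin{aligned}
\partial_tv+v\cdot\nabla v+q(\rho)\nabla\rho+\rho^{-1}\nabla\cdot(\tilde\sigma_1+\tilde\sigma_2)&=\rho^{-1}\partial_tm_L,\\
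\lambda_i\partial_t\tilde\sigma_i+\tilde\sigma_i+N_iv&=0 .
\end{aligned}
\end{equation}
Thus the large part of the initial stress has become a force, and $\partial_tm_L$ is bounded in $L^1(0,\infty;H^s)$.

\section{Compatibility theorem}

Let $\mathcal I$ be $[0,T_*]$ with $T_*<\infty$, or $[0,\infty)$. By a \emph{Newtonian flow on $\mathcal I$} we mean a solution of (\ref{NS}) with
$$
\rho>0,\qquad(\rho-\bar\rho,v)\in C(\mathcal I,H^s),\qquad\nabla v\in L^2_{\rm loc}(\mathcal I,H^s).
$$
Here $\bar\rho>0$ is a constant, equal to $\rho_\Omega$ on the torus. When $\mathcal I=[0,\infty)$ we require \emph{one} of the following conditions:
\begin{itemize}
\item[(a)] $p\in C^1[0,\infty)$, and $p'(\rho)\asymp\rho^{\gamma-1}$ for $\rho\ge1$ with some $\gamma>3/2$;
\item[(b)] $p\in C^1[0,\infty)$ and $\sup_{x,t}\rho<\infty$;
\item[(c)] $0<\inf_{x,t}\rho\le\sup_{x,t}\rho<\infty$.
\end{itemize}
Note that (a) concerns the pressure law only. The Newtonian values of the stresses are defined by $\tau_{1\eps}=-\eps_1N_1v$ and $\tau_{2\eps}=-\eps_2\kappa\nabla\cdot v$.

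For (\ref{M}) we take data with $(\rho_0^\eps-\bar\rho,v_0^\eps,\tau_{10},\tau_{20})\in H^s$ and
\begin{equation}\label{data}
\|(\rho_0^\eps-\bar\rho,v_0^\eps)\|_s+\sum_i\|(1-\eps_i^2\Delta)^{-1/2}j_i\|_s\le M .
\end{equation}
The sum is bounded if, for each $i$, either $\|\tau_{i0}\|_s$ or $\eps_i\|\tau_{i0}\|_{s+1}$ is bounded. On the torus we assume that both flows have the same total mass and momentum. The initial discrepancy is
$$
d=\|\rho_0^\eps-\rho(0)\|_{s-2}+\|\rho_0^\eps v_0^\eps-j_1-j_2-(\rho v)(0)\|_{s-2}.
$$

\begin{thm}\label{main}
Let $(\rho,v)$ be a Newtonian flow on $\mathcal I$, with (a), (b) or (c) in force if $\mathcal I=[0,\infty)$. For each $M$ there are $\delta_0,K>0$ with the following property. If (\ref{data}) holds and $\eps^2+d\le\delta_0$, then (\ref{M}) has a unique solution with
$$
(\rho^\eps-\bar\rho,v^\eps,\tau_1^\eps,\tau_2^\eps)\in C(\mathcal I,H^s).
$$
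For all $t\in\mathcal I$ it satisfies $\|(\rho^\eps-\bar\rho,v^\eps)\|_s\le K$,
\begin{equation}\label{err}
\|\rho^\eps-\rho\|_{s-2}+\Big\|\rho^\eps v^\eps-\rho v-\sum_ie^{-t/\lambda_i}j_i\Big\|_{s-2}\le K(\eps^2+d),
\end{equation}
and
\begin{equation}\label{err2}
\big\|\tau_i^\eps-\tau_{i\eps}-e^{-t/\lambda_i}(\tau_{i0}-\tau_{i\eps}(0))\big\|_{s-2}\le K\big(\eps^2+d+\eps\|(j_1,j_2)\|_{s-1}\big).
\end{equation}
\end{thm}

The last term in (\ref{err2}) is $O(\eps^2)$ if the $\tau_{i0}$ are bounded in $H^s$. As a special case we have

\begin{cor}
Let $p=\rho^\gamma$ with $\gamma>3/2$, and let $(\rho,v)$ be any Newtonian flow on $[0,\infty)$. Take for (\ref{M}) the same initial density and velocity, and stresses with $\|\tau_{i0}\|_s\le C\eps$. For small $\eps$ the solution is global, and
$$
\sup_{t\ge0}\|(\rho^\eps,\rho^\eps v^\eps)-(\rho,\rho v)\|_{s-2}\le K\eps^2 .
$$
\end{cor}

Shear flows on the torus show that Theorem \ref{main} is sharp. Let $\eps_2=\eps_1$, $\rho=\bar\rho$, $\tau_2=0$ and $v=(0,y(t)\sin kx_1,0)$, and let the only nonzero entries of $\tau_1$ be $(1,2)$ and $(2,1)$, proportional to $\cos kx_1$. With $\alpha=\nu k^2/\bar\rho$, the systems (\ref{M}) and (\ref{NS}) reduce to
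$$
\lambda_1y''+y'+\alpha y=0\qquad\text{and}\qquad y'+\alpha y=0 .
$$
If $y(0)=1$ and $\tau_{10}=0$, the two solutions differ at $t=2/\alpha$ by $e^{-2}\lambda_1\alpha+O((\lambda_1\alpha)^2)$. Hence the rate $\eps^2$ cannot be improved. These flows can be superposed, and for the $H^s$ datum $\sum_{n\ge1}n^{-1}2^{-ns}\sin(2^{n+1}\pi x_1)$ the error is not $O(\eps^2)$ in any $H^r$ with $r>s-2$. Finally, if $y(0)=0$ and $j_1=(0,\sin kx_1,0)$, then $\bar\rho\lambda_1y'(0)=-1$ and $\sup_t|y|\asymp(1+\eps_1^2k^2)^{-1/2}$. So the weight in (\ref{data}) is exactly the one needed to keep the velocity bounded.

What Theorem \ref{main} requires of the Newtonian flow is supplied by

\begin{thm}\label{thmNS}
Under (a), (b) or (c), every Newtonian flow on $\mathcal I=[0,\infty)$ satisfies
\begin{equation}\label{good}
\inf_{x,t}\rho>0,\quad\sup_{\mathcal I}\|(\rho-\bar\rho,v)\|_s<\infty,\quad\int_{\mathcal I}\big(\|\nabla\rho\|_{s-1}^2+\|\nabla v\|_s^2\big)dt<\infty .
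\end{equation}
\end{thm}

On a compact interval (\ref{good}) holds by definition. It therefore remains to deduce Theorem \ref{main} from (\ref{good}), and to prove Theorem \ref{thmNS}.

\section{Error estimate}

We use the following standard calculus inequalities; see \cite{BCD,KP,La}. The second inequality in (i) follows from the first, because the low frequencies of $\phi$ are bounded together with all their derivatives by the right-hand factor.

\begin{lem}\label{calc}
(i). Let $m>3/2$. Then $\|f\phi\|_k\le C\|f\|_m\|\phi\|_k$ for $|k|\le m$, and $\|f\phi\|_k\le C\|f\|_m(\|\nabla\phi\|_{k-1}+|\phi_\Omega|)$ for $0\le k\le m$.

(ii). Let $s_0>5/2$. Then $\|[\Lambda^k,f]\phi\|\le C\|\nabla f\|_{s_0-1}\|\phi\|_{k-1}$ for $-1\le k\le s_0$. For $k>s_0$ the same holds with $C\|\nabla f\|_{k-1}\|\phi\|_{s_0-1}$ added on the right.

(iii). For smooth $\Phi$ and $k\ge1$ we have $\|\Phi(f)-\Phi(0)\|_k\le C\|f\|_k$ and $\|\nabla\Phi(f)\|_{k-1}\le C\|\nabla f\|_{k-1}$, with $C$ depending on the range of $f$.

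(iv). We have
\begin{align*}
\|f\phi\|_s+\|f\nabla\phi\|_{s-1}&\le C(|f|_\infty\|\phi\|_s+|\phi|_\infty\|f\|_s),\\
\|[\nabla\Lambda^{s-1},f]\nabla\phi\|&\le C(|(f,\nabla f)|_\infty\|\phi\|_s+|\phi|_\infty\|f\|_{s+1}).
\end{align*}
\end{lem}

Fix $s_0\in(5/2,s)$ with $s_0\ge s-1$. Let $(\rho^\eps,v^\eps,\tilde\sigma_1,\tilde\sigma_2)$ be a Maxwell flow in the form (\ref{M2}), and put
$$
\Theta=\|\nabla(\rho^\eps,v^\eps)\|_{s_0-1}^2+\sum_i\|\tilde\sigma_i\|_{s_0}^2 .
$$
Both the flow and the error solve a system of the form
\begin{equation}\label{lin}
\begin{aligned}
\partial_tn+v^\eps\cdot\nabla n+\rho^\eps\nabla\cdot u&=f_0,\\
\partial_tu+v^\eps\cdot\nabla u+q(\rho^\eps)\nabla n+(\rho^\eps)^{-1}\nabla\cdot(S_1+S_2)&=f_1,\\
\lambda_i\partial_tS_i+S_i+N_iu&=r_i,
\end{aligned}
\end{equation}
with $S_i$ as in (\ref{adj}). We set $S=(S_1,S_2)$, $f=(f_0,f_1)$, $r=(r_1,r_2)$ and
$$
E=\|(n,u)\|_k^2+\sum_i\lambda_i\|S_i\|_k^2,\qquad D=\|\nabla(n,u)\|_{k-1}^2+\|S\|_k^2 .
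$$
The next lemma uses cross terms of the kind introduced in \cite{MN}; compare \cite{P,CWZZ}.

\begin{lem}\label{energy}
Suppose that $\rho^\eps\ge1/M_0$ and $\|(\rho^\eps-\bar\rho,v^\eps)\|_{s_0}\le M_0$. On the torus suppose also that $\|(n,u)\|_k^2\le M_0D$. Let either $0\le k\le s-1$, or $k=s$ and $(n,u,S_i)$ be $(\rho^\eps,v^\eps,\tilde\sigma_i)$ up to constants in $n$ and $u$. Then there is a functional $\cE\asymp E$ with
$$
\cE'+cD\le C\big(\Theta E+E^{1/2}\|f\|_k+\|r\|_k^2\big),
$$
where the constants depend on $M_0$ but not on $\eps_1,\eps_2$ or $t$.
\end{lem}

\begin{proof}
As usual, the computations are justified by Friedrichs mollifiers. Put
$$
X=(\Theta ED)^{1/2}+E^{1/2}\|f\|_k+\|r\|_k^2 .
$$
Apply $\Lambda^k$ to (\ref{lin}) and multiply the equations by $q(\rho^\eps)\Lambda^kn$, $\rho^\eps\Lambda^ku$ and $c_i\Lambda^kS_i$. The terms coupling $u$ and $S$ cancel by (\ref{adj}). In both cases Lemma \ref{calc}(ii),(iii) bounds the commutators by $C(\Theta D)^{1/2}$ in $L^2$. After an integration by parts and use of the mass equation, the other terms containing derivatives of the coefficients are bounded by
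$$
C\int|\nabla(\rho^\eps,v^\eps)|\,|\Lambda^k(n,u)|^2\le C(\Theta ED)^{1/2},
$$
by Lemma \ref{calc}(i). Thus
$$
\cE_0=\int\big(q(\rho^\eps)|\Lambda^kn|^2+\rho^\eps|\Lambda^ku|^2\big)+\sum_ic_i\lambda_i\|S_i\|_k^2
$$
satisfies $\cE_0'+c\|S\|_k^2\le CX$.

Next let $I_1=\langle u,\nabla n\rangle_{k-1}$ and $I_2=\lambda_1\langle S_1,N_1u\rangle_{k-1}$. Both are $O(E)$. From (\ref{lin}) and Lemma \ref{calc} we get
\begin{align*}
\|\partial_t(n,u)\|_{k-1}&\le CD^{1/2}+\|f\|_{k-1},\\
\langle q(\rho^\eps)\nabla n,\nabla n\rangle_{k-1}&\ge c\|\nabla n\|_{k-1}^2-C(\Theta ED)^{1/2},
\end{align*}
while $\|N_1u\|_{k-1}\ge\nu\|\nabla u\|_{k-1}$ by Plancherel's theorem. Consequently
\begin{align*}
I_1'+c\|\nabla n\|_{k-1}^2&\le C(\|\nabla u\|_{k-1}+\|S\|_k)D^{1/2}+CX,\\
I_2'+c\|\nabla u\|_{k-1}^2&\le C\|S\|_kD^{1/2}+CX .
\end{align*}
For small $\beta>0$, Young's inequality shows that $\cE=\cE_0+\beta I_2+\beta^{3/2}I_1$ has the required properties.
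\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, assuming (\ref{good})]
We follow the convergence-stability principle of \cite{Y2}. Define
\begin{gather*}
u_L=m_L/\rho,\qquad v_\eps=v+u_L,\qquad\sigma_{i\eps}=-N_iv+\Sigma_i,\\
\lambda_i\partial_t\Sigma_i+\Sigma_i=-N_iu_L,\qquad\Sigma_i(0)=N_iv(0).
\end{gather*}
By (\ref{split}), for $1\le\ell\le\infty$,
\begin{equation}\label{layer}
\|(m_L,u_L)\|_{L^\ell(\mathcal I,H^s)}+\|\Sigma_i\|_{L^\ell(\mathcal I,H^{s-1})}\le C\eps^{2/\ell}.
\end{equation}
Let $M_1=1+\int_{\mathcal I}(\|\nabla(\rho,v)\|_{s-1}^2+\sum_i\|N_iv\|_s^2)dt$. Choose $\delta_1>0$ so small that $\|\rho^\eps-\rho\|_{s_0}\le\delta_1$ implies $\rho^\eps\ge\frac12\inf\rho$. Consider the times $T\in\mathcal I$ such that the Maxwell flow exists on $[0,T]$ and
\begin{equation}\label{boot}
\sup_{[0,T]}\|(\rho^\eps-\rho,v^\eps-v_\eps)\|_{s_0}\le\delta_1,\qquad\int_0^T\Theta\,dt\le4M_1 .
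\end{equation}
Initially the difference is bounded in $H^s$ and is $O(\eps^2+d)$ in $H^{s-2}$. By interpolation, (\ref{boot}) holds for small $T$ if $\delta_0$ is small. All constants below are independent of $T,\eps_1,\eps_2$.

We first apply Lemma \ref{energy} with $k=s$ to the flow itself. On the torus we subtract from $v^\eps$ the constant that makes $\int\rho^\eps u=0$, so that the Poincar\'e inequality required by the lemma holds. Here $f_0=r=0$ and $\|f_1\|_s\le C\|\partial_tm_L\|_s(1+E^{1/2})$. Gronwall's inequality and (\ref{split}) give
\begin{equation}\label{high}
\begin{split}
\sup_{[0,T]}\Big(\|(\rho^\eps-\bar\rho,v^\eps)\|_s^2&+\sum_i\lambda_i\|\tilde\sigma_i\|_s^2\Big)\\
&+\int_0^T\Big(\|\nabla(\rho^\eps,v^\eps)\|_{s-1}^2+\sum_i\|\tilde\sigma_i\|_s^2\Big)dt\le C .
\end{split}
\end{equation}

Now let $k=s-2$, $n=\rho^\eps-\rho$, $u=v^\eps-v_\eps$ and $S_i=\tilde\sigma_i-\sigma_{i\eps}$. Then (\ref{lin}) holds with $r_i=\lambda_iN_i\partial_tv$ and
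\begin{align*}
f_0={}&-u\cdot\nabla\rho-n\nabla\cdot v_\eps-\big[\nabla\cdot m_L\big],\\
f_1={}&-u\cdot\nabla v_\eps-(q(\rho^\eps)-q(\rho))\nabla\rho+\Big(\frac1{\rho^\eps}-\frac1\rho\Big)(\partial_tm_L-\cA v)\\
&-\Big[m_L\partial_t\rho^{-1}+v\cdot\nabla u_L+u_L\cdot\nabla v_\eps+\frac1{\rho^\eps}\nabla\cdot(\Sigma_1+\Sigma_2)\Big].
\end{align*}
On the torus, $\int n=0$ and $\int\rho^\eps u=-\int nv_\eps$, so the Poincar\'e inequality is again available. By (\ref{layer}), the terms in square brackets are $O(\eps^2)$ in $L^1(0,T;H^k)$. By (\ref{high}) and Lemma \ref{calc}(i), the $H^k$ norm of the other terms is at most
$$
C\big(\|\nabla\rho\|_{s-1}+\|\nabla v\|_s+\|u_L\|_s\big)D^{1/2}+C\|\partial_tm_L\|_sE^{1/2}.
$$
The first coefficient is bounded in $L^2(\mathcal I)$ and the second in $L^1(\mathcal I)$. Moreover, (\ref{NS}) and (\ref{good}) give $\partial_tv\in L^2(\mathcal I,H^{s-1})$, so that $r=O(\eps^2)$ in $L^2(\mathcal I,H^k)$. Since $S_i(0)=\sigma_i^\sharp$, (\ref{split}) gives $E(0)\le C(\eps^2+d)^2$. Lemma \ref{energy} and the inequalities of Young and Gronwall now yield
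\begin{equation}\label{low}
\sup_{[0,T]}E+\int_0^TD\,dt\le C(\eps^2+d)^2 .
\end{equation}

Interpolation between (\ref{high}) and (\ref{low}) makes $\|(n,u)\|_{s_0}$ as small as we wish when $\delta_0$ is small. In the same way, $(\nabla(\rho^\eps-\rho,v^\eps-v),\tilde\sigma_i+N_iv)$ is bounded in $L^2(0,T;H^{s-1}\times H^s)$. By (\ref{layer}) and (\ref{low}) it is $O(\eps+d)$ in $L^2(0,T;H^{s-3}\times H^{s-2})$, and hence small in $L^2(0,T;H^{s_0-1}\times H^{s_0})$. So both inequalities in (\ref{boot}) are strict. By (\ref{high}) and the continuation principle, the solution exists and satisfies (\ref{boot}) on all of $\mathcal I$.

Finally, $\rho^\eps v^\eps-\rho v-m_L=\rho^\eps u+nv_\eps$, so (\ref{err}) follows from (\ref{low}) and (\ref{split}). The difference in (\ref{err2}) corresponds to
$$
\eps_i\Big(S_i-e^{-t/\lambda_i}\sigma_i^\sharp-\frac1{\lambda_i}\int_0^te^{-(t-t')/\lambda_i}N_iu_L(t')\,dt'\Big),
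$$
which is estimated by (\ref{low}), (\ref{split}) and $\|u_L\|_{s-1}\le C\|(j_1,j_2)\|_{s-1}$.
\end{proof}

We remark that extra regularity of $\partial_tv$, as assumed in \cite{Y}, saves one derivative. Suppose that the data are $(\rho,v,\tau_{i\eps})(0)$, that $v(0)\in H^{s+1}$, and that $\partial_tv\in L^2(\mathcal I,H^s)$. The same proof, with $\sigma_i^\sharp=\sigma_i(0)$, $m_L=\Sigma_i=0$ and $k=s-1$, then gives the error $O(\eps^2)$ in $H^{s-1}$.

\section{Long-time bounds for the Newtonian flow}

This section and the next prove Theorem \ref{thmNS}. In cases (b) and (c) we may change $p$ outside the range of $\rho$ so that (a) holds. We therefore assume (a). On the torus a Galilean transformation makes $\int\rho v=0$. Constants may depend on the flow, but not on $t$.

Write $\dot f=\partial_tf+v\cdot\nabla f$ and
\begin{gather*}
P=p(\rho)-p(\bar\rho),\quad c_0=\bar\rho p'(\bar\rho),\quad\theta=\nabla\cdot v,\quad\omega=\nabla\times v,\\
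F=\mu\theta-P,\quad W=(F,\omega),\quad g=\|\nabla v\|.
\end{gather*}
Then $\rho\dot v=\nabla F-\nu\nabla\times\omega$, so that $|\nabla W|_q\le C|\rho\dot v|_q$ for $1<q<\infty$. By (a),
$$
|\rho p'(\rho)-c_0|+|\rho-\bar\rho|\le C|P| .
$$
For $n\ge1$ the functions $H_n(\rho)=\rho\int_{\bar\rho}^\rho|P(y)|^{n-1}P(y)y^{-2}dy$ are nonnegative and satisfy
\begin{equation}\label{Hn}
\frac d{dt}\int H_n=-\int|P|^{n-1}P\,\theta .
\end{equation}
We have $H_n\asymp|P|^{n+1}$ for $\rho\le2\bar\rho$, and $H_n\asymp P^n\asymp\rho^{n\gamma}$ for $\rho\ge2\bar\rho$. The energy identity gives
\begin{equation}\label{basic}
\sup_t\int(\rho|v|^2+H_1)+\int_0^\infty g^2dt<\infty .
\end{equation}
In particular $|P|_n^n\le C(1+\int H_n)$ for $n\ge2$.

On the torus the means need attention. Since $\int\rho v=\int\rho\dot v=0$ and $|\rho|_{6/5}\le C$, we have $|v|_6\le Cg$ and $|\dot v|_6\le C\|\nabla\dot v\|$, as in $\mathbb R^3$. The set where $PP_\Omega\le0$ carries half of $|\rho-\bar\rho|_1$, and on it $|\rho-\bar\rho|\le C|P-P_\Omega|$. On the set $\{\rho\le2\bar\rho\}$, of measure at least $1/2$, we have $|P_\Omega|\le|P-P_\Omega|+C|\rho-\bar\rho|$. Hence
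\begin{equation}\label{mean}
|F_\Omega|=|P_\Omega|\le C|P-P_\Omega|_1\le C(g+\|\rho\dot v\|).
\end{equation}

The key fact is the following lemma, proved in Section 6.

\begin{lem}\label{times}
$\displaystyle\liminf_{t\to\infty}\big(g+\|\sqrt\rho\,\dot v\|+|P|_2+|P|_3\big)<\infty$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thmNS}]
\emph{Step 1: Hoff's functionals.} We adapt the two estimates of \cite{Ho} to unbounded densities. Put $A_0=\|\sqrt\rho\,\dot v\|$ and $G=g+A_0+\|\nabla\dot v\|$. The computations are legitimate because $\dot v\in L^2_{\rm loc}(\mathcal I,H^1)$ and $\partial_t\dot v\in L^2_{\rm loc}(\mathcal I,H^{-1})$.

Multiply $\rho\dot v=\nabla F-\nu\nabla\times\omega$ by $\dot v$ and integrate. Up to terms $O(|\nabla v|^2)$ we have $\mu\nabla\cdot\dot v=\dot F-\rho p'\theta$ and $\nabla\times\dot v=\dot\omega$. Further, $\rho p'=c_0+O(|F|+|\nabla v|)$, and $\int F\theta=-\frac12\frac d{dt}\int\rho|v|^2+O(g^2)$. This gives
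$$
\frac d{dt}\int\Big(\frac{F^2}{2\mu}+\frac\nu2|\omega|^2+\frac{c_0}{2\mu}\rho|v|^2\Big)+A_0^2\le Cg^2+C\int\big(|\nabla v|^3+|\nabla v||W|^2\big).
$$
Next apply $\partial_t+\nabla\cdot(v\,\cdot)$ to the momentum equation. The result is
$$
\rho(\partial_t+v\cdot\nabla)\dot v+\cA\dot v=\nabla\cdot\mathcal R,\qquad|\mathcal R|\le C|\nabla v|(1+|\nabla v|+|F|).
$$
Multiplication by $\dot v$ gives
$$
\frac d{dt}A_0^2+\nu\|\nabla\dot v\|^2\le Cg^2+C\int\big(|\nabla v|^4+|\nabla v||W|^3\big).
$$
Since $P=\mu\theta-F$, we have $|P|^{n-1}P\theta\ge c|\theta|^{n+1}-C|\theta||F|^n$. Together with (\ref{Hn}) and $|\nabla v|_q\le C|(\theta,\omega)|_q$, this yields
$$
\frac d{dt}\int H_n+c\int|\nabla v|^{n+1}\le C\int|\nabla v||W|^n,\qquad n=2,3.
$$
Hence, for a large constant $C_1$, the quantity
$$
Z=1+A_0^2+\int\Big(\frac{F^2}{2\mu}+\frac\nu2|\omega|^2+\frac{c_0}{2\mu}\rho|v|^2+C_1H_2+C_1H_3\Big)
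$$
satisfies $g^2\le CZ$ and
$$
Z'+cG^2\le Cg^2+Cg\big(|W|_4^2+|W|_6^3\big).
$$

Let $\rho_+=\rho1_{\{\rho>2\bar\rho\}}$. As $3\gamma>9/2$, we have $|\rho_+|_{9/2}^{9/2}\le CZ$. By H\"older's inequality,
$$
\|\rho\dot v\|\le CA_0+|\rho_+|_{9/2}^{3/4}A_0^{1/2}|\dot v|_6^{1/2}.
$$
With (\ref{mean}) this gives $|W|_6\le CZ\min\{G,G^{1/2}\}$. Therefore $|W|_6^3\le CZ^3G^{3/2}$ and $|W|_4^2\le\|W\|^{1/2}|W|_6^{3/2}\le CZ^2G$. Young's inequality leads to
\begin{equation}\label{Z}
Z'+cG^2\le Cg^2Z^{13}.
\end{equation}
Thus $(Z^{-12})'\ge-Cg^2$. By Lemma \ref{times}, $Z$ is bounded along a sequence of times tending to infinity, and along it $\int_t^\infty g^2\to0$. It follows that $Z$ is bounded on $[0,\infty)$. Then (\ref{Z}) gives $G\in L^2(0,\infty)$.

\emph{Step 2: bounds on the density.} We now have $|\rho_+|_{9/2}\le C$. Hence $|\rho\dot v|_{18/7}\le CG$ and $|F|_{18}\le CG$. By (\ref{Hn}) and H\"older's inequality,
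$$
\mu\frac d{dt}\int H_9\le-|P|_{10}^{10}+|F|_{18}|P|_9^4|P|_{10}^5\le CG^2\Big(1+\int H_9\Big).
$$
So $\int H_9$ is bounded, and so is $|\rho_+|_{12}$. This gives $|\rho\dot v|_4\le CG$ and
\begin{equation}\label{holder}
\|W\|_{C^{1/4}}\le CG .
\end{equation}
The function $\varphi=\log(\rho/\bar\rho)$ satisfies
\begin{equation}\label{ode}
\mu\dot\varphi+P=-F .
\end{equation}
Along a particle path, while $|\varphi|\ge1$, we have $\mu\frac d{dt}|\varphi|\le-c+CG\le CG^2$. Hence $\varphi$ is bounded, that is, $\rho$ is bounded above and below. Now $P$ is an increasing function of $\varphi$ with derivative bounded below, and (\ref{ode}) gives
$$
|\varphi(t)|_\infty\le Ce^{-ct}+C\int_0^te^{-c(t-t')}G(t')\,dt'.
$$
Thus $|\rho-\bar\rho|_\infty$ belongs to $L^2(0,\infty)$ and tends to zero.

\emph{Step 3: a Lipschitz bound.} Since $\theta$ and $\omega$ are bounded, $v$ is log-Lipschitz \cite{BCD}. More precisely, for $r=|x-y|\le1$,
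$$
|v(x)-v(y)|\le G_1r(1-\log r),\qquad G_1=C(G+|\varphi|_\infty)\in L^2(0,\infty).
$$
Let $r(t)$ be the minimum of $1$ and the distance between two particles. Then for $t'\le t$,
$$
r(t')\le e\,r(t)^{\beta(t',t)},\qquad\beta(t',t)=\exp\Big(-\int_{t'}^tG_1\Big).
$$
Subtract the equations (\ref{ode}) along the two paths and use (\ref{holder}). We find that the modulus of continuity $\varpi(t,\cdot)$ of $\varphi(t)$ obeys, for $r\le1$,
$$
\varpi(t,r)\le Ce^{-ct}r^{\beta(0,t)/4}+C\int_0^te^{-c(t-t')}G(t')\,r^{\beta(t',t)/4}dt' .
$$
By the Cauchy-Schwarz inequality, $\sum_{j\ge0}2^{-j\beta/4}\le C/\beta\le Ce^{c(t-t')/2}$. Therefore $\sum_{j\ge0}\varpi(t,2^{-j})$ belongs to $L^2(0,\infty)$. The Littlewood-Paley block of $(\theta,\omega)$ at frequency $2^j$ is bounded by $CG2^{-j/4}+C\varpi(t,2^{-j})$, and the low frequencies of $\nabla v$ are bounded by $Cg$. Summing over $j$, we conclude that
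$$
G_2:=|\rho-\bar\rho|_\infty+|v|_\infty+|\nabla v|_\infty\in L^2(0,\infty).
$$

\emph{Step 4: the $H^s$ bound.} With $n=\rho-\bar\rho$ and $\bar q=q(\bar\rho)$, write (\ref{NS}) as
\begin{align*}
\partial_tn+\bar\rho\theta&=f_0:=-v\cdot\nabla n-n\theta,\\
\partial_tv+\bar q\nabla n+\bar\rho^{-1}\cA v&=f_1:=-v\cdot\nabla v-(q(\rho)-\bar q)\nabla n-(\rho^{-1}-\bar\rho^{-1})\cA v .
\end{align*}
Let $X=\|(n,v)\|_s$ and $D=\|\nabla n\|_{s-1}^2+\|\nabla v\|_s^2$. Lemma \ref{calc}(iii),(iv) gives
$$
\|(f_0,f_1)\|_{s-1}+\|\nabla\Lambda^{s-1}f_0+v\cdot\nabla(\nabla\Lambda^{s-1}n)\|\le C|n|_\infty D^{1/2}+CG_2X .
$$
Since $\|(n,v)\|\le C$, for small $\beta$ and large $C_2$ the functional
$$
\cE=C_2+\bar q\|\nabla n\|_{s-1}^2+\bar\rho\|\nabla v\|_{s-1}^2+\beta\langle v,\nabla n\rangle_{s-1}
$$
is comparable to $1+X^2$. The linear terms contribute at most $-cD+Cg^2$ to $\cE'$, because $\|\nabla v\|_s^2\le C\|\nabla^2v\|_{s-1}^2+Cg^2$. Integrating the transport term by parts, we obtain
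$$
\cE'+cD\le Cg^2+C|n|_\infty D+CG_2XD^{1/2}.
$$
For large $t$ the second term on the right is absorbed, and $\cE'+\frac c2D\le Cg^2+CG_2^2\cE$. Gronwall's inequality now gives (\ref{good}).
\end{proof}

\section{Times of bounded acceleration}

It remains to prove Lemma \ref{times}. We subtract from $v$ the velocity generated by a truncated pressure, a variant of the effective velocity of \cite{Ha}. To the remainder we apply a regularization of Moreau-Yosida type with a step $h>0$. Write $h_*=\min\{h,1\}$. No constant in this section depends on $t$ or $h$.

Fix $L\ge1$ with $L\ge1+\sup_tP_\Omega$, and define the following functions of $\rho$:
\begin{gather*}
P_1=\frac{(P-L)_+^2}{\max\{P,L\}},\qquad Q_1=\frac{P_1}{1+hP_1},\qquad Q=P-P_1+Q_1,\\
\pi=P_1Q_1,\qquad b=P_1Q_1^2,\qquad\Pi=\rho\int_0^\rho\frac{\pi(y)}{y^2}dy,\qquad\tilde b=\rho\int_0^\rho\frac{b(y)}{y^2}dy .
\end{gather*}
They satisfy
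$$
P=Q+h\pi,\quad\pi=Q_1^2+hb,\quad\partial_hQ=-Q_1^2,\quad\partial_h\Pi=-\tilde b,\quad\partial_hb\le0 .
$$
Put $B=\int b$ and $\tilde B=\int\tilde b$. By (\ref{basic}), the measure of $\{P>L\}$ and $\int P_1$ are bounded, and $P-P_1$ is bounded in $L^2\cap L^\infty$. On $\{P>L\}$ we have $L\le P-P_1\le2L$ and $\rho Q'\le C(1+Q_1)$. Hence everywhere
\begin{equation}\label{Q}
|Q-\rho Q'+c_0|\le C|Q| .
\end{equation}

Let $P(\rho_L)=L$. For $\rho>\rho_L$ we have $P_1\asymp(1-\rho_L/\rho)^2\rho^\gamma$. Thus $\tilde b\le Cb$, while integration over $[(\rho+\rho_L)/2,\rho]$ gives $\tilde b\ge c(1-\rho_L/\rho)b$. Since $b\le P_1^3$, it follows that $\tilde b\ge c\min\{b,b^{7/6}\}$. By H\"older's inequality,
\begin{equation}\label{BB}
cB^{7/6}\le\tilde B\le CB\qquad\text{if }B\le1 .
\end{equation}

Assume that $B\le1$. Write $\rho=\rho_0+\rho_1+\rho_2$ according as $P_1\le1$, $1<P_1\le1/h_*$ or $P_1>1/h_*$. On the last two sets $c\le\rho^\gamma\le CP_1$. On the second $P_1^3\le4b$, and on the third $P_1\le4h^2b$. Therefore
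\begin{equation}\label{dens}
|\rho_0|_\infty+|\rho_1|_3+|\rho_1|_{9/2}\le C,\qquad\int(\rho_2^{3/2}+\rho_2^\gamma)\le C\min\{1,Bh^2\}.
\end{equation}
By Sobolev's inequality,
\begin{equation}\label{hardy}
\int\rho|f|^2\le C\|f\|_{1/3}^2+C\min\{1,Bh^2\}^{2/3}\|f\|_1^2 .
\end{equation}

We now define the functional. Let $\delta\in(0,1)$ be a small number, and set
$$
V=\mu^{-1}\nabla\Delta^{-1}Q,\qquad\ell=\frac{\delta h}{1+h},\qquad J=1-\ell^2\Delta .
$$
Then $\cA V=-\nabla Q$ and $\mu\nabla\cdot V=Q-Q_\Omega$. For fields $z$ with $\nabla z\in H^1$ and $V+z\in L^2$, put
$$
Y(t,h,z)=\frac12\langle\cA Jz,z\rangle+\frac1{2h}\int\rho|v-V-z|^2+\int\Pi,
$$
where the first term is read as a quadratic form in $\nabla z$. The class of admissible $z$ does not depend on $(t,h)$, because
\begin{equation}\label{dV}
\begin{aligned}
\mu\partial_hV&=-\nabla\Delta^{-1}Q_1^2,\\
\mu\partial_tV&=-\nabla\Delta^{-1}\nabla\cdot(Qv)+\nabla\Delta^{-1}((Q-\rho Q')\theta)
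\end{aligned}
\end{equation}
are continuous with values in $L^2$. On compact time intervals $\rho$ is bounded above and below. So $Y$ has a unique minimizer $z$, and the minimum $Y(t,h)$ is continuous. At the minimizer we write
$$
a=\frac{v-V-z}h,\qquad A=\|\sqrt\rho\,a\|,\qquad D=h\|\nabla a\|^2 .
$$
The Euler-Lagrange equation is
\begin{equation}\label{EL}
\cA Jz=\rho a .
\end{equation}
In the next lemma the derivatives of $Y$ are taken with $z$ fixed, and are evaluated at the minimizer.

\begin{lem}\label{deriv}
There are $\delta,A_*\in(0,1)$ such that the following holds whenever $B\le\delta^2$.

(i). $\frac14(A^2+\tilde B)\le-\partial_hY\le2(A^2+\tilde B)$.

(ii). If also $A\le A_*$ and $\|\nabla z\|\le M$, then for every $\varepsilon>0$,
$$
\partial_tY\le-c(A^2+B)+CAB^{2/3}+\varepsilon+C_{\varepsilon,M}\,g^2 .
$$
\end{lem}

\begin{proof}
We have $\|f\|_1^2\le\ell^{-2}\|J^{1/2}f\|^2$ and $\|f\|_{1/3}^2\le\ell^{-2/3}\|J^{1/2}f\|^2$. Also $\ell^{4/3}\le\delta h$ and $\min\{1,Bh^2\}^{2/3}\le B^{1/2}h\le\delta h$. So (\ref{hardy}) and duality give
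\begin{equation}\label{dual}
\ell^2\|J^{-1/2}(\rho a)\|^2\le C\delta hA^2,
\end{equation}
with $C$ independent of $\delta$.

For (i) we compute
$$
-\partial_hY=\frac12A^2+\tilde B-\ell\ell'\langle\cA\nabla z,\nabla z\rangle+\int\rho a\cdot\partial_hV .
$$
Since $0\le\ell'\le\ell/h$, (\ref{EL}) and (\ref{dual}) bound the third term by $C\delta A^2$. For the fourth, note that $|Q_1^2|_{6/5}\le C|Q_1^2|_{3/2}\le CB^{2/3}$ and $\|Q_1^2\|^2\le B/h$. We estimate $\partial_hV$ in $L^2$, $L^3$ and $L^6$ against $\rho_0$, $\rho_1$ and $\rho_2$, respectively. With $|\rho_2|_{3/2}\le CB^{1/2}h$ this gives
$$
\|\sqrt\rho\,\partial_hV\|\le CB^{2/3}+C(B^{1/2}h)^{1/2}(B/h)^{1/2}\le CB^{2/3}.
$$
By (\ref{BB}), the fourth term is at most $\frac18A^2+C\delta^{1/3}\tilde B$ in modulus. This proves (i) for small $\delta$.

For (ii) we use $\rho\dot v=-\cA z-h\cA a-h\nabla\pi$ and $\frac d{dt}\int\Pi=-\int\pi\theta$. These give
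\begin{equation}\label{dt}
\partial_tY=-\langle\cA z,a\rangle-h\langle\cA a,a\rangle-\int\pi\nabla\cdot(V+z)-\int\rho a\cdot(\dot V+v\cdot\nabla z).
\end{equation}
By (\ref{EL}), $\langle\cA z,a\rangle=A^2-\langle\rho a,(1-J^{-1})a\rangle$. Since $\|J^{1/2}(1-J^{-1})a\|\le\ell\|\nabla a\|$, (\ref{dual}) bounds the last bracket by $C\delta^{1/2}AD^{1/2}$. For small $\delta$, the first two terms of (\ref{dt}) therefore add up to at most $-\frac12A^2-\frac\nu2D$. We now fix $\delta$ and let constants depend on it.

Next we estimate $z$. As $\ell\asymp h_*$, (\ref{hardy}) also implies $\int\rho|f|^2\le C\|J^{1/3}f\|_{1/3}^2$. By duality and (\ref{EL}),
$$
\|J^{2/3}\nabla^2z\|_{-1/3}\le CA .
$$
We have $\int|\xi|^{-2}(1+|\xi|)^{2/3}(1+\ell^2|\xi|^2)^{-4/3}d\xi\le Ch_*^{-5/3}$, and likewise for the sum over nonzero frequencies on the torus. Hence $|\nabla z|_\infty\le CA/h_*$. Moreover, the part of $\nabla z$ with $|\xi|\le1$ is $O(A)$ in $L^\infty$, and the rest is $O(A)$ in $H^{2/3}\subset L^3$. Thus
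\begin{equation}\label{z}
|\nabla z|_\infty\le CA/h_*,\quad\|\nabla z\|_{L^3(\{P>L\})}\le CA,\quad|\nabla z|_3\le C(M+A).
\end{equation}

On the support of $\pi$ we have $\mu\nabla\cdot V\ge1+Q_1$, so that $\mu\int\pi\nabla\cdot V\ge\int\pi+B$. If $h\ge1$, then $\int\pi|\nabla\cdot z|\le CA\int\pi\le\mu^{-1}\int\pi$ for small $A_*$. If $h<1$, then $\pi=Q_1^2+hb$ and (\ref{z}) give $\int\pi|\nabla\cdot z|\le CAB^{2/3}$. In both cases the third term of (\ref{dt}) is at most $-B/\mu+CAB^{2/3}$.

It remains to bound the last term of (\ref{dt}), and here constants may depend on $M$. By (\ref{dV}), $\mu(\dot V+v\cdot\nabla z)=R[v]-c_0\nabla\Delta^{-1}\theta$, where
$$
R[u]=\mu\,u\cdot\nabla(V+z)-\nabla\Delta^{-1}\nabla\cdot(Qu)+\nabla\Delta^{-1}\big((Q-\rho Q'+c_0)\nabla\cdot u\big).
$$
Use (\ref{EL}) for $|\xi|\le1$, and $\|\rho a\|_{-1}\le CA$ for $|\xi|>1$. This shows that $\rho a$ is bounded in $\dot H^{-1}$, so $|\int\rho a\cdot\nabla\Delta^{-1}\theta|\le Cg$.

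We have $|Q|_3\le C$ and $|Q|_\infty\le C/h_*$. By (\ref{z}), interpolation and the Calder\'on-Zygmund inequality,
$$
|Q|_j+|\nabla(V+z)|_j\le Ch_*^{3/j-1},\qquad3\le j<\infty .
$$
Let $2\le k<3$ and $1/n=1/k+1/j-1/3$. Then (\ref{Q}) and the inequalities of H\"older and Sobolev yield
\begin{equation}\label{R}
|R[u]|_n\le Ch_*^{3/j-1}\big(|\nabla u|_k+|u_\Omega|\big).
\end{equation}

We split $\nabla v=\phi_1+\phi_2$, where $\phi_1$ is the restriction of $\nabla v$ to the set where $|\nabla(V+z)|\ge h|\nabla a|$. Since $\nabla v=\nabla(V+z)+h\nabla a$, we have $|\phi_1|_3\le C$ and $\|\phi_2\|\le2(hD)^{1/2}$. Also $\|\phi_i\|\le g$. Put $v_1=v_\Omega+\Delta^{-1}\nabla\cdot\phi_1$ and $v_2=\Delta^{-1}\nabla\cdot\phi_2$. Then $v=v_1+v_2$, and interpolation gives
$$
|\nabla v_1|_{18/7}+|v_\Omega|\le C\Gamma,\qquad\|\nabla v_2\|\le Ch_*^{1/3}\Gamma,\qquad\Gamma:=g+g^{1/3}(1+D)^{1/3}.
$$
We estimate $\|\sqrt{\rho_i}\,R[u]\|$ by H\"older's inequality, (\ref{dens}) and (\ref{R}), with the following exponents.
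$$
\begin{array}{c|c|c|c|c|c}
\text{weight}&u&k&j&n&\text{resulting bound}\\\hline
|\sqrt{\rho_0}|_\infty\le C&v&2&3&2&Cg\\[1mm]
|\sqrt{\rho_1}|_9\le C&v_1&18/7&3&18/7&C\Gamma\\[1mm]
|\sqrt{\rho_1}|_9\le C&v_2&2&9/2&18/7&C\Gamma\\[1mm]
|\sqrt{\rho_2}|_3\le Ch_*^{2/3}&v_1&18/7&9&6&C\Gamma\\[1mm]
|\sqrt{\rho_2}|_{2\gamma}\le Ch_*^{1/\gamma}&v_2&2&\frac{6\gamma}{2\gamma-3}&\frac{2\gamma}{\gamma-1}&Ch_*^{\frac13-\frac1{2\gamma}}\Gamma
\end{array}
$$
The last line is where the strict inequality $\gamma>3/2$ is needed. Thus the last term of (\ref{dt}) is at most $C\Gamma$. By Young's inequality, $C\Gamma\le\varepsilon+\frac\nu2D+C_{\varepsilon,M}g^2$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{times}]
Since $B\le h^{-2}\int P_1$, there is a fixed $h_1\ge1$ with $B(t,h_1)\le\delta^2$ for all $t$. Taking for $z$ the part of $-V$ with $|\xi|\le1$, we see from (\ref{basic}) that $Y(t,h_1)\le C$. Put
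$$
M'=\sup_tY(t,h_1)+h_1+1,\qquad M=(2M'/\nu)^{1/2}.
$$
Let $\eta\in(0,1)$ be small, and let $C_3$ be the constant $C_{\varepsilon,M}$ of Lemma \ref{deriv} for $\varepsilon=\eta^3$. Take any $T$ so large that $C_3\int_T^\infty g^2\le1$. For $h_0\in(0,1)$ we minimize
$$
\Psi(t,h)=Y(t,h)+\eta^2h+\eta^3(t-T)-C_3\int_T^tg^2
$$
over the closed set
$$
\{(t,h):\ t\ge T,\ h\ge h_0,\ B(t,h)\le\delta^2\}.
$$
This set contains $(T,h_1)$, and $\Psi\to\infty$ as $t+h\to\infty$. So there is a minimum point $(t,h)$. Comparison with $(T,h_1)$ gives
\begin{equation}\label{apriori}
\|\nabla z\|\le M,\qquad t\le T+M'\eta^{-3}.
\end{equation}

Because $B$ is nonincreasing in $h$, we are free to increase $h$. Doing so with $z$ fixed shows that $-\partial_hY\le\eta^2$. By Lemma \ref{deriv}(i) and (\ref{BB}),
\begin{equation}\label{small}
A\le2\eta,\qquad B\le C\eta^{12/7}.
\end{equation}
For small $\eta$ we get $A\le A_*$ and $B<\delta^2$, so the constraint on $B$ is inactive.

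Suppose that $h>h_0$. Then we can also decrease $h$, and hence $-\partial_hY=\eta^2$. Lemma \ref{deriv}(i) and (\ref{BB}) give $A^2+B\ge c\eta^2$. By Lemma \ref{deriv}(ii) and (\ref{small}), the $t$-derivative of $\Psi$, with $z$ fixed, is at most
$$
-c\eta^2+C\eta^{15/7}+2\eta^3 .
$$
This is negative if $\eta$ is small, independently of $T$ and $h_0$. Increasing $t$ would then lower $\Psi$, a contradiction. Hence $h=h_0$.

Finally, let $h_0\to0$. By (\ref{apriori}), along a subsequence the minimizing times converge to some $\bar t\ge T$. Near $\bar t$ the density is bounded above and below. So by (\ref{small}) we may assume that $a\rightharpoonup\bar a$ in $L^2$. Equation (\ref{EL}) reads
$$
J(\cA v+\nabla Q-h_0\cA a)=\rho a .
$$
In the limit it gives $\cA v+\nabla P=\rho\bar a$ at time $\bar t$, that is, $\bar a=-\dot v$. Passing to the limit in (\ref{apriori}) and (\ref{small}), we obtain at time $\bar t$
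$$
\|\sqrt\rho\,\dot v\|\le2\eta,\qquad\int P_1^3\le\delta^2,\qquad\|\nabla(v-\mu^{-1}\nabla\Delta^{-1}P)\|\le M .
$$
The second bound gives $|P|_2+|P|_3\le C$, and the third then gives $g\le C$. These constants do not depend on $T$, which can be arbitrarily large. This proves Lemma \ref{times}, and with it Theorems \ref{thmNS} and \ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{CWZZ} H. Chen, T. Wang, J. Zhang and H. Zhao, Approximation of the relaxed Euler system at the level of the compressible Navier-Stokes equations, arXiv:2610.39552.

\bibitem{CKX} T. Crin-Barat, S. Kawashima and J. Xu, The Cattaneo-Christov approximation of Fourier heat-conductive compressible fluids, arXiv:2404.07809.

\bibitem{GIP} I. Gallagher, D. Iftimie and F. Planchon, Asymptotics and stability for global solutions to the Navier-Stokes equations, Ann. Inst. Fourier 53 (2003), 1387--1424.

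\bibitem{GH} R. Guan and Y. Hu, Global well-posedness and Newtonian limit of the compressible upper-convected Maxwell model in analytic spaces, arXiv:2610.30943.

\bibitem{Ha} B. Haspot, Existence of global strong solutions in critical spaces for barotropic viscous fluids, Arch. Ration. Mech. Anal. 202 (2011), 427--460.

\bibitem{HHW} L. He, J. Huang and C. Wang, Global stability of large solutions to the 3D compressible Navier-Stokes equations, arXiv:1710.10778.

\bibitem{Ho} D. Hoff, Global solutions of the Navier-Stokes equations for multidimensional compressible flow with discontinuous initial data, J. Differential Equations 120 (1995), 215--254.

\bibitem{HR} Y. Hu and R. Racke, Compressible Navier-Stokes equations with revised Maxwell's law, J. Math. Fluid Mech. 19 (2017), 77--90.

\bibitem{KP} T. Kato and G. Ponce, Commutator estimates and the Euler and Navier-Stokes equations, Comm. Pure Appl. Math. 41 (1988), 891--907.

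\bibitem{La} D. Lannes, Sharp estimates for pseudo-differential operators with symbols of limited smoothness and commutators, J. Funct. Anal. 232 (2006), 495--539.

\bibitem{Ma} A. Majda, \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}, Springer, 1984.

\bibitem{MN} A. Matsumura and T. Nishida, The initial value problem for the equations of motion of viscous and heat-conductive gases, J. Math. Kyoto Univ. 20 (1980), 67--104.

\bibitem{P} Y.-J. Peng, Relaxed Euler systems and convergence to Navier-Stokes equations, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 38 (2021), 369--401.

\bibitem{PZ} Y.-J. Peng and L. Zhao, Global convergence rates from relaxed Euler equations to Navier-Stokes equations with Oldroyd-type constitutive laws, Nonlinearity 37 (2024).

\bibitem{WH} N. Wang and Y. Hu, Blowup of solutions for compressible Navier-Stokes equations with revised Maxwell's law, Appl. Math. Lett. 103 (2020), 106221.

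\bibitem{WYZ} G. Wu, L. Yao and Y. Zhang, Global stability and non-vanishing vacuum states of 3D compressible Navier-Stokes equations, arXiv:2111.07028.

\bibitem{WZ} G. Wu and X. Zhong, Long-time behavior to the 3D isentropic compressible Navier-Stokes equations, arXiv:2407.17439.

\bibitem{Y2} W.-A. Yong, Basic aspects of hyperbolic relaxation systems, in \emph{Advances in the Theory of Shock Waves}, Birkh\"auser, 2001, 259--305.

\bibitem{Y} W.-A. Yong, Newtonian limit of Maxwell fluid flows, Arch. Ration. Mech. Anal. 214 (2014), 913--922; arXiv:1303.0373.

\end{thebibliography}

\end{document}
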